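# A direct proof for typing weak MSOL properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salvati and Walukiewicz have given an intersection type system in which a closed $\lambda Y$-term has type $q$ exactly when a fixed weak alternating automaton accepts its Böhm tree from the state $q$. Their proof goes through a stratified denotational model. We give a short proof of the same theorem that uses no model. We measure the progress of the winner in the acceptance game, and use this measure to say when a position of the game confirms or refutes a type. Soundness then follows by an induction on derivations, and completeness by an induction on terms.

## 1. Introduction

A program with higher-order functions and recursion can be represented by a term of the simply typed $\lambda Y$-calculus. When its primitive operations are left uninterpreted, the term evaluates to a possibly infinite tree, its Böhm tree. Many safety and liveness properties of this tree can be written in weak monadic second-order logic (wMSOL), or equivalently given by weak alternating automata [MSS86]. For instance, $Yx.\,a(bx)$ evaluates to $abab\cdots$, and an automaton with two states can check that $b$ occurs there infinitely often.

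Salvati and Walukiewicz [SW17] have shown that all such properties can be established by typing. From a weak automaton $\mathcal A$ they obtain a type system with finite derivations and two rules for recursion, one inductive and one coinductive. Their main theorem states that $\vdash M\geq q$ is derivable iff $\mathcal A$ accepts the Böhm tree of $M$ from $q$.

Their proof has four stages. They first build a tower of finite applicative structures linked by Galois connections. Next they define non-extremal fixpoints in it and check that the result is a model of the calculus. They then show that the model computes acceptance, starting from an earlier theorem for automata of rank $0$ [SW15a]. Finally, they prove that types represent the elements and the order of the model, and that the typing rules are sound and complete for it.

In this paper we prove the theorem by comparing the typing rules directly with the acceptance game. There are two ingredients:

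- A *measure* of positions, given by the usual attractor construction. The winner can play so that the measure never increases, and so that it decreases whenever staying at the current rank forever would be losing.
- Symmetric notions of a *witness* for a type and a *counterexample* to it. Both are positions in which a term is applied to some arguments. The key point is that the arguments are examined only up to the measure of that position.

The coinductive rule is then sound because unfolding a fixpoint turns a counterexample of even rank into a smaller one. The inductive rule suffices at odd ranks because unfolding turns a witness of odd rank into a smaller one. We need no denotational semantics, no subject reduction or expansion, and no finite approximation of terms. The argument covers all arities, orders and ranks, as well as diverging terms.

*Related work.* Ong [Ong06] proved that the MSOL theory of the Böhm tree of a closed term of base type is decidable. For automata with trivial acceptance conditions there is a much simpler treatment due to Aehlig [Aeh07], and a type system due to Kobayashi [Kob13]. Aehlig's proof is the closest in method to ours. He obtains soundness from a relation indexed by the depth of a partial run, and completeness from a canonical semantics of closed terms. Our two notions can be seen as refinements of these, with a single index that serves both directions and all ranks.

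Other ideas we use are also known. Reading the types of a term off the arguments it receives in a winning play is the basis of the completeness proof of Kobayashi and Ong [KO09]. A game played on configurations of an evaluator appears in [SW14]. Our soundness argument is a step-indexed logical relation in the sense of Appel and McAllester [AM01], and our measure is a simple form of the signatures of Streett and Emerson [SE89]. What we add is the indexing of both the logical relation and the extracted types by the measure of the game.

Weak properties have also been treated by a type-based algorithm [LNOR10], and by models built directly from formulas [PT16]. For parity automata there are type systems that handle recursion through games [KO09, TO14], finite models [SW15b, GM15], a reduction to a calculus with priorities [Wal19], and an order-reducing transformation [Par21]. These results concern other formalisms. To deduce the theorem from one of them would require its own correctness proof, followed by a translation to and from the derivations of [SW17]. We use none of them, and we know of no earlier proof of the theorem other than the original one.

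*Organization of the paper.* Section 2 recalls terms and automata. Section 3 gives the type system and states the theorem. Section 4 introduces measures, witnesses and counterexamples. Section 5 proves soundness and completeness.

## 2. Preliminaries

**Terms and Böhm trees.** *Simple types* are generated from $o$ by $\to$, so each has the form $A_1\to\dots\to A_r\to o$ with $r\geq0$. We fix a finite signature $\Sigma$, in which a constant of arity $r$ has type $o^r\to o$. *Terms* are the simply typed expressions of the grammar

$$M::= x\mid a\mid MN\mid \lambda x.M\mid Yx.M\qquad(a\in\Sigma),$$

taken up to renaming of bound variables. Here $Yx.M$ stands for $Y(\lambda x.M)$, so $\lambda x.M$ is a proper subterm of it. These are the forms for which [SW17] gives typing rules. Any other occurrence of the combinator $Y$ is read as $\lambda f.Yx.fx$, and the undefined term $\Omega^A$ as $Yx^A.x$. This does not change the tree generated by a closed term of type $o$.

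A *head step* on closed terms has one of the forms

$$(\lambda x.M)\,N\,\vec K\to_h M[x:=N]\,\vec K,\qquad (Yx.M)\,\vec K\to_h(\lambda x.M)\,(Yx.M)\,\vec K,$$

where $\vec K$ is a possibly empty sequence of arguments. Note that $M\to_hM'$ implies $MN\to_hM'N$. A closed term of type $o$ either has exactly one head step, or is of the form $aN_1\dots N_r$ with $a$ of arity $r$.

**Definition 2.1.** Let $M$ be a closed term of type $o$. If head steps lead from $M$ to $aN_1\dots N_r$, the *Böhm tree* $BT(M)$ has root $a$ and immediate subtrees $BT(N_1),\dots,BT(N_r)$. If they go on forever, $BT(M)$ is a single leaf $\Omega$.

Allowing arbitrary reductions in this definition gives the same tree. This is the classical fact that the calculus is confluent and that head reduction finds a head normal form whenever there is one [Klo80].

**Weak alternating automata.** We fix an automaton $\mathcal A$ with a finite set of states $Q$ and a rank function $\rho:Q\to\mathbb N$. For a state $q$ and a constant $a$ of arity $r$, it has a set $\delta(q,a)$ of tuples $(S_1,\dots,S_r)$ of subsets of $Q$. It is *weak*: all states occurring in these tuples have rank at most $\rho(q)$.

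Acceptance is defined by a game. At a node labeled $a$ and in a state $q$, Eve picks $(S_1,\dots,S_r)\in\delta(q,a)$. Adam then picks $j$ and $q'\in S_j$, and the play moves to the $j$-th child in the state $q'$. A player who has no available choice is *stuck* and loses. In particular, for $r=0$ Eve wins iff $\delta(q,a)\neq\emptyset$.

At a leaf $\Omega$, Eve wins iff $\rho(q)$ is even. In an infinite play the rank is eventually constant, and Eve wins iff this rank is even. A tree is *accepted from* $q$ if Eve has a winning strategy from its root in the state $q$.

## 3. Type systems for wMSOL

We now recall the system of [SW17]. Its *types* refine simple types and are stratified by ranks:

$$\mathrm{types}^k_o=\{q:\rho(q)=k\},\qquad \mathrm{types}^k_{A\to B}=\{U\to t: U\subseteq \mathrm{Types}^k_A,\ t\in\mathrm{types}^k_B\},$$

where $\mathrm{Types}^k_A=\bigcup_{0\leq l\leq k}\mathrm{types}^l_A$. The set $\mathrm{Types}_A$ of all types over $A$ is finite.

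Every type has the form $T_1\to\dots\to T_r\to q$, and we call $\rho(q)$ its *rank*. Thus $U\to t$ is a type precisely when no element of $U$ has a larger rank than $t$. We write $S\to T$ for $\{S\to t:t\in T\}$, and omit braces around singletons.

*Subsumption* is defined by induction on simple types:

- $q\sqsubseteq q'$ iff $q=q'$;
- $(S\to s)\sqsubseteq(T\to t)$ iff $T\sqsubseteq S$ and $s\sqsubseteq t$;
- $S\sqsubseteq T$ iff for every $s\in S$ there is $t\in T$ with $s\sqsubseteq t$.

This relation is reflexive, so $S\subseteq T$ implies $S\sqsubseteq T$. The application of a set of types to another one is

$$S(T)=\{t:(U\to t)\in S\text{ for some }U\sqsubseteq T\}.$$

A *judgment* has the form $\Gamma\vdash M\geq S$, where $M$ has a simple type $A$ and $S\subseteq\mathrm{Types}_A$. The environment $\Gamma$ declares finitely many variables, including those free in $M$, and assigns to each variable $x^B$ a set $\Gamma(x)\subseteq\mathrm{Types}_B$. The rules are as follows.

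$$\frac{}{\Gamma\vdash M\geq\emptyset}\ (\text{Empty})\qquad
\frac{\Gamma\vdash M\geq S\quad\Gamma\vdash M\geq T}{\Gamma\vdash M\geq S\cup T}\ (\text{Union})\qquad
\frac{\Gamma\vdash M\geq S\quad T\sqsubseteq S}{\Gamma\vdash M\geq T}\ (\text{Sub})$$

$$\frac{}{\Gamma\vdash x\geq\Gamma(x)}\ (\text{Var})\qquad
\frac{(S_1,\dots,S_r)\in\delta(q,a)}{\Gamma\vdash a\geq S_1\to\dots\to S_r\to q}\ (\text{Const})$$

$$\frac{\Gamma\vdash M\geq S\quad\Gamma\vdash N\geq T}{\Gamma\vdash MN\geq S(T)}\ (\text{App})\qquad
\frac{S\subseteq\mathrm{Types}^k_A\quad T\subseteq\mathrm{types}^k_B\quad\Gamma,x\geq S\vdash N\geq T}{\Gamma\vdash\lambda x.N\geq S\to T}\ (\text{Abs})$$

$$\frac{\Gamma\vdash\lambda x.N\geq S\quad\Gamma\vdash Yx.N\geq T}{\Gamma\vdash Yx.N\geq S(T)}\ (Y\text{ odd})$$

$$\frac{S\subseteq\mathrm{types}^{2k}_A\quad T\subseteq\mathrm{Types}^{2k-1}_A\quad\Gamma\vdash\lambda x.N\geq(S\cup T)\to S\quad\Gamma\vdash Yx.N\geq T}{\Gamma\vdash Yx.N\geq S\cup T}\ (Y\text{ even})$$

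The axiom (Empty) is implicit in [SW17], where premises of this form are taken to hold vacuously. Without it no derivation for $Yx.N$ could begin. Together with (Union) and (Sub) it gives a fact that we use throughout:

$$\Gamma\vdash M\geq S\quad\text{iff}\quad\Gamma\vdash M\geq t\text{ for every }t\in S.\tag{1}$$

For a nullary constant $c$, [SW17] has the axiom $\Gamma\vdash c\geq\{q:\delta(q,c)\neq\emptyset\}$. By (1), it is equivalent to the case $r=0$ of (Const).

The theorem we are going to prove is the following.

**Theorem 3.1** (Salvati and Walukiewicz [SW17]). *Let $M$ be a closed term of type $o$, and let $q\in Q$. Then $\vdash M\geq q$ is derivable if and only if $\mathcal A$ accepts $BT(M)$ from $q$.*

There is also a system for rejection. The dual automaton $\overline{\mathcal A}$ has the states $Q$ and the ranks $\rho+1$. Its transitions on $(q,a)$ are the tuples $(T_1,\dots,T_r)$ of subsets of $\{q':\rho(q')\leq\rho(q)\}$ such that every $(S_1,\dots,S_r)\in\delta(q,a)$ has $S_j\cap T_j\neq\emptyset$ for some $j$. By the complementation theorem for alternating automata [MS87], $\overline{\mathcal A}$ accepts a tree from $q$ iff $\mathcal A$ does not. The dual system of [SW17] is the above system for $\overline{\mathcal A}$, with $\ngeq$ written for $\geq$. So Theorem 3.1 applied to $\overline{\mathcal A}$ gives:

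**Corollary 3.2.** *For $M$ and $q$ as above, $\vdash M\ngeq q$ is derivable if and only if $\mathcal A$ does not accept $BT(M)$ from $q$.*

**Example 3.3.** The following automaton, taken from [SW17], works over unary constants $a,b$. It has states $q_1,q_2$ of ranks $1,2$, and one transition for each state and letter:

$$(q_1,a)\mapsto\{q_1\},\quad(q_1,b)\mapsto\emptyset,\quad(q_2,a)\mapsto\{q_1,q_2\},\quad(q_2,b)\mapsto\{q_2\}.$$

From $q_2$ it accepts an infinite word iff the word contains infinitely many $b$'s. Let $F=\lambda x.a(bx)$ and $Z=Yx.a(bx)$. We can derive $\vdash F\geq\emptyset\to q_1$, so ($Y$ odd) gives $\vdash Z\geq q_1$. We can also derive $\vdash F\geq\{q_1,q_2\}\to q_2$, so ($Y$ even) gives $\vdash Z\geq\{q_1,q_2\}$.

## 4. Games for weak automata

In this section we move the acceptance game from trees to terms and measure its positions. We then use positions to test types.

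### 4.1. A game on terms

A *position* is a pair $p=(M,q)$ of a closed term of type $o$ and a state. Its *rank* is $\rho(q)$. One round from $p$ is played as follows.

- If $M\to_hM'$, the next position is $(M',q)$.
- If $M=aN_1\dots N_r$, Eve picks $(S_1,\dots,S_r)\in\delta(q,a)$, Adam picks $j$ and $q'\in S_j$, and the next position is $(N_j,q')$.

A stuck player loses, and infinite plays are decided as before. A player *wins* a position if they have a winning strategy from it.

**Lemma 4.1.** *Eve wins $(M,q)$ iff $\mathcal A$ accepts $BT(M)$ from $q$.*

*Proof.* Head steps involve no choice and keep the state. If they lead from a term to $aN_1\dots N_r$, the players then have the same choices as at the root of its Böhm tree, with $N_j$ in place of $BT(N_j)$. If they go on forever, Eve wins iff the current rank is even, as at a leaf $\Omega$. Erasing head steps thus identifies the plays and strategies of the two games, and preserves winners. ∎

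A player can *force* a set $X$ of positions from $p$ if they can ensure that, in the round played from $p$, either the opponent is stuck or the next position is in $X$. A round consists of at most two choices, so if a player cannot force $X$ then the opponent can force its complement.

We call a position *urgent* if it is won by Eve and has odd rank, or is won by Adam and has even rank. *Measures* $\alpha,\beta$ are elements of $\mathbb N\times\mathbb N$. We order them lexicographically, which is a well-order.

**Lemma 4.2.** *Every position has a winner. Moreover, every position $p$ can be given a measure $|p|=(k,n)$, where $k$ is its rank, so that:*

1. *if $p$ is not urgent then $n=0$;*
2. *the winner of $p$ can force the set of positions $p'$ that have the same winner and satisfy $|p'|\leq|p|$. If $p$ is urgent, this holds with $|p'|<|p|$.*

*Proof.* We proceed by induction on the rank $k$. Let $P$ be the player who loses the plays that stay at rank $k$ forever, and let $P'$ be the opponent. Let $X_0$ be the set of positions of rank less than $k$ won by $P$, and put

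$$X_{n+1}=X_n\cup\{p\text{ of rank }k: P\text{ can force }X_n\text{ from }p\},\qquad X=\bigcup_nX_n.$$

By induction on $n$, all positions in $X_n$ are won by $P$. So a position $p\in X$ of rank $k$ is urgent. We put $|p|=(k,n)$ for the least $n$ with $p\in X_n$. Then $n\geq1$, and $P$ can force $X_{n-1}$, whose elements all have smaller measures.

Now let $p\notin X$ have rank $k$. It has finitely many successors, so if $P$ could force $X$ from $p$ then $P$ could force some $X_n$, and $p$ would be in $X$. Hence $P'$ can force the complement of $X$. Let $P'$ do so for as long as the rank is $k$. Then either $P$ gets stuck, or the rank stays $k$ forever, or the play reaches a position of smaller rank outside $X_0$. Such a position is won by $P'$, by the induction hypothesis.

So $P'$ wins every position $p\notin X$ of rank $k$. These positions are not urgent, and we put $|p|=(k,0)$. Their successors outside $X$ are won by $P'$ and have measure at most $(k,0)$, as required. ∎

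We fix such a measure for the rest of the paper.

### 4.2. Witnesses and counterexamples

For a closed term $M$ of simple type $A$ and a measure $\alpha$, we define two subsets $W_\alpha(M)$ and $C_\alpha(M)$ of $\mathrm{Types}_A$. The definition is by induction on $A$, for all $M$ and $\alpha$ at once.

**Definition 4.3.** Let $t=T_1\to\dots\to T_r\to q$ be in $\mathrm{Types}_A$. A position $p=(MN_1\dots N_r,q)$ is

- a *witness* for $M\geq t$ if Eve wins $p$ and $W_{|p|}(N_j)\subseteq T_j$ for all $j$;
- a *counterexample* to $M\geq t$ if Adam wins $p$ and $C_{|p|}(N_j)\cap T_j=\emptyset$ for all $j$.

We put

$$\begin{aligned}
W_\alpha(M)&=\{t: M\geq t\text{ has a witness of measure at most }\alpha\},\\
C_\alpha(M)&=\{t: M\geq t\text{ has a counterexample of measure at most }\alpha\}.
\end{aligned}$$

We write $M\models_\alpha S$ when $C_\alpha(M)\cap S=\emptyset$.

In this notation, the condition on the arguments of a counterexample reads $N_j\models_{|p|}T_j$. Both $W_\alpha(M)$ and $C_\alpha(M)$ grow with $\alpha$. In particular, $M\models_\alpha S$ implies $M\models_\beta S$ for every $\beta\leq\alpha$.

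The next lemma allows us to treat arguments one at a time.

**Lemma 4.4.** *Let $M$ be a closed term of an arrow type.*

1. *A position $p$ is a counterexample to $M\geq U\to t$ iff it is a counterexample to $MN\geq t$ for some closed $N$ with $N\models_{|p|}U$.*
2. *A position $p$ is a witness for $M\geq U\to t$ iff it is a witness for $MN\geq t$ for some closed $N$ with $W_{|p|}(N)\subseteq U$.*
3. *If $p$ is a witness for $MN\geq t$, then $W_{|p|}(N)\to t$ is a type and belongs to $W_{|p|}(M)$.*

*Proof.* The first two items restate Definition 4.3 with the first argument singled out. For the third, let $k$ be the rank of $t$, so that $|p|=(k,n)$ for some $n$. Every element of $W_{|p|}(N)$ has a witness of measure at most $(k,n)$, and hence has rank at most $k$. Thus $W_{|p|}(N)\to t$ is a type, and the second item applies. ∎

**Lemma 4.5.** *Suppose $M\to_hM'$, and let $p$ be a witness for (respectively, a counterexample to) $M\geq t$. Then its unique successor $p'$ is a witness for (respectively, a counterexample to) $M'\geq t$. Moreover $|p'|\leq|p|$, and $|p'|<|p|$ if $p$ is urgent.*

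*Proof.* We have $p=(M\vec N,q)$ and $p'=(M'\vec N,q)$. By Lemma 4.2, these positions have the same winner and their measures compare as stated. The conditions on the arguments are preserved because $W_{|p'|}(N_j)\subseteq W_{|p|}(N_j)$ and $C_{|p'|}(N_j)\subseteq C_{|p|}(N_j)$. ∎

**Example 4.6.** In Example 3.3, the play from $(Z,q_1)$ visits the terms $Z$, $FZ$, $a(bZ)$, $bZ$, and then Adam is stuck. These positions have measures $(1,4)$, $(1,3)$, $(1,2)$, $(1,1)$. So $W_{(1,3)}(Z)=\emptyset$, and $(FZ,q_1)$ is a witness for $F\geq\emptyset\to q_1$. The position $(FZ,q_2)$ has measure $(2,0)$, and $W_{(2,0)}(Z)=\{q_1,q_2\}$. So it is a witness for $F\geq\{q_1,q_2\}\to q_2$. We have recovered the two types of $F$ used in the derivation.

## 5. From games to type systems

We can now formulate a statement about open terms of all types. We write $M\sigma$ for the result of applying a substitution $\sigma$ to $M$.

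**Theorem 5.1.** *Let $\Gamma$ be an environment declaring the free variables of $M$. Let $\sigma$ map the variables of $\Gamma$ to closed terms of the same simple types, and let $\alpha$ be a measure.*

1. *If $x\sigma\models_\alpha\Gamma(x)$ for all $x$, and $\Gamma\vdash M\geq S$, then $M\sigma\models_\alpha S$.*
2. *If $W_\alpha(x\sigma)\subseteq\Gamma(x)$ for all $x$, then $\Gamma\vdash M\geq W_\alpha(M\sigma)$.*

Let us first see that it implies Theorem 3.1. Take a closed term $M$ of type $o$ and a state $q$, and let $\alpha$ be the measure of $p=(M,q)$. If $\mathcal A$ accepts $BT(M)$ from $q$, then Eve wins $p$ by Lemma 4.1. So $q\in W_\alpha(M)$, and the second item gives $\vdash M\geq q$. Otherwise Adam wins $p$, by Lemmas 4.1 and 4.2. So $q\in C_\alpha(M)$, and by the first item $\vdash M\geq q$ is not derivable.

The two items are proved separately.

### 5.1. Soundness

**Lemma 5.2.** *For closed terms we have:*

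1. *if $M\models_\alpha T$ and $S\sqsubseteq T$, then $M\models_\alpha S$;*
2. *if $M\models_\alpha S$ and $N\models_\alpha T$, then $MN\models_\alpha S(T)$;*
3. *if $M\to_hM'$ and $M'\models_\alpha S$, then $M\models_\alpha S$.*

*Proof.* The first item is proved by induction on the simple type of $M$. Let $s=S_1\to\dots\to S_r\to q$ be in $S$. There is $t=T_1\to\dots\to T_r\to q$ in $T$ with $T_j\sqsubseteq S_j$ for all $j$. If $p=(M\vec N,q)$ is a counterexample to $M\geq s$, then $N_j\models_{|p|}S_j$, so $N_j\models_{|p|}T_j$ by the induction hypothesis. Thus $p$ is also a counterexample to $M\geq t$, and therefore $|p|>\alpha$.

For the second item, take $(U\to t)\in S$ with $U\sqsubseteq T$. Suppose $p$ is a counterexample to $MN\geq t$ with $|p|\leq\alpha$. The first item gives $N\models_{|p|}U$. By Lemma 4.4(1), $p$ is a counterexample to $M\geq U\to t$, which contradicts $M\models_\alpha S$.

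The third item holds because $C_\alpha(M)\subseteq C_\alpha(M')$ by Lemma 4.5. ∎

*Proof of Theorem 5.1(1).* We use induction on the derivation, for all $\sigma$ and $\alpha$ at once. The rules (Empty), (Union) and (Var) are immediate. The rules (Sub) and (App) are handled by the first two items of Lemma 5.2.

**Rule (Const).** Let $(S_1,\dots,S_r)\in\delta(q,a)$, and suppose $p=(aN_1\dots N_r,q)$ is a counterexample to $a\geq S_1\to\dots\to S_r\to q$. By Lemma 4.2, Adam can answer this tuple with some $j$ and $q'\in S_j$ such that he wins $(N_j,q')$ and this position has measure at most $|p|$. Then $q'\in C_{|p|}(N_j)\cap S_j$, contrary to the definition of a counterexample.

**Rule (Abs).** Put $F=(\lambda x.N)\sigma$. Suppose $p$ is a counterexample to $F\geq S\to t$, with $t\in T$ and $|p|\leq\alpha$. By Lemma 4.4(1), it is a counterexample to $FK\geq t$ for some closed $K$ with $K\models_{|p|}S$. Let $\sigma'$ extend $\sigma$ by $x\mapsto K$. The induction hypothesis, applied with $\sigma'$ and the measure $|p|$, gives $N\sigma'\models_{|p|}T$. Since $FK\to_hN\sigma'$, Lemma 5.2(3) gives $FK\models_{|p|}T$, a contradiction.

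For the fixpoint rules, put $F=(\lambda x.N)\sigma$ and $Z=(Yx.N)\sigma$, so that $Z\to_hFZ$.

**Rule ($Y$ odd).** The induction hypothesis gives $F\models_\alpha S$ and $Z\models_\alpha T$. By Lemma 5.2 we get $FZ\models_\alpha S(T)$, and then $Z\models_\alpha S(T)$.

**Rule ($Y$ even).** The induction hypothesis gives $F\models_\alpha(S\cup T)\to S$ and $Z\models_\alpha T$. It remains to show $Z\models_\alpha S$. Suppose that this fails. Among all counterexamples to $Z\geq s$, with $s$ ranging over $S$, choose one of least measure and call it $p$. Then $|p|\leq\alpha$.

The position $p$ is won by Adam and has even rank, so it is urgent. By Lemma 4.5, its successor $p'$ is a counterexample to $FZ\geq s$, and $|p'|<|p|$. The choice of $p$ implies $Z\models_{|p'|}S$, and hence $Z\models_{|p'|}S\cup T$. Now Lemma 5.2(2) gives $FZ\models_{|p'|}S$, which contradicts the existence of $p'$. ∎

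### 5.2. Completeness

*Proof of Theorem 5.1(2).* We use induction on $M$, for all $\Gamma$, $\sigma$ and $\alpha$ at once. By (1), it is enough to derive $\Gamma\vdash M\geq t$ whenever $M\sigma\geq t$ has a witness $p$ with $|p|\leq\alpha$. Observe that the assumption on $\Gamma$ and $\sigma$ remains true with $|p|$ in place of $\alpha$.

**Case $M=x$.** We have $t\in W_\alpha(x\sigma)\subseteq\Gamma(x)$, so (Var) and (Sub) apply.

**Case $M=a$.** Let $t=T_1\to\dots\to T_r\to q$ and $p=(aN_1\dots N_r,q)$. By Lemma 4.2, Eve has a choice $(S_1,\dots,S_r)\in\delta(q,a)$ such that every position $(N_j,q')$ with $q'\in S_j$ is won by her and has measure at most $|p|$. Thus $S_j\subseteq W_{|p|}(N_j)\subseteq T_j$ for all $j$. It follows that $t\sqsubseteq(S_1\to\dots\to S_r\to q)$, so (Const) and (Sub) apply.

**Case $M=KN$.** Put $U=W_{|p|}(N\sigma)$. By Lemma 4.4(3), $U\to t$ is in $W_{|p|}(K\sigma)$. The induction hypothesis at the measure $|p|$ gives $\Gamma\vdash K\geq U\to t$ and $\Gamma\vdash N\geq U$. We conclude by (App).

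**Case $M=\lambda x.N$.** Write $t=U\to s$. By Lemma 4.4(2), $p$ is a witness for $(M\sigma)K\geq s$ for some closed $K$ with $W_{|p|}(K)\subseteq U$. Let $\sigma'$ extend $\sigma$ by $x\mapsto K$. Since $(M\sigma)K\to_hN\sigma'$, Lemma 4.5 gives $s\in W_{|p|}(N\sigma')$. The induction hypothesis, applied with $\sigma'$ and the measure $|p|$, gives $\Gamma,x\geq U\vdash N\geq s$. We conclude by (Abs), whose side conditions hold because $U\to s$ is a type.

**Case $M=Yx.N$.** Put $F=(\lambda x.N)\sigma$ and $Z=M\sigma$, so that $Z\to_hFZ$. By Lemma 4.5, the successor $p'$ of $p$ is a witness for $FZ\geq t$, and $|p'|\leq\alpha$. By Lemma 4.4(3), the type $W_{|p'|}(Z)\to t$ is in $W_\alpha(F)$. The induction hypothesis for the subterm $\lambda x.N$ therefore gives

$$\Gamma\vdash\lambda x.N\geq W_{|p'|}(Z)\to t.\tag{2}$$

This holds for every type $t$ and every witness $p$ for $Z\geq t$ with $|p|\leq\alpha$. We now derive $\Gamma\vdash M\geq t$ for all such $t$ and $p$, by an inner induction on $|p|$. Let $k$ be the rank of $t$.

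Suppose $k$ is odd. Then $p$ is urgent, so $|p'|<|p|$. The inner induction hypothesis applies to every element of $W_{|p'|}(Z)$, and gives $\Gamma\vdash M\geq W_{|p'|}(Z)$. From this and (2), the rule ($Y$ odd) derives $\Gamma\vdash M\geq t$.

Suppose $k$ is even. By Lemma 4.2(1), all positions of rank $k$ won by Eve have measure $(k,0)$. In particular $|p|=(k,0)$. Split $W_{(k,0)}(Z)$ into the set $S$ of its types of rank $k$ and the set $T$ of its types of smaller rank. Then $t\in S$. The elements of $T$ have witnesses of measure less than $(k,0)$, so the inner induction hypothesis gives

$$\Gamma\vdash M\geq T.$$

For each $s\in S$, apply (2) to $s$ and a witness for $Z\geq s$. This witness and its successor have rank $k$ and are won by Eve, so both have measure $(k,0)$. Hence the argument type in (2) is $S\cup T$ for every $s\in S$, and we obtain

$$\Gamma\vdash\lambda x.N\geq(S\cup T)\to S.$$

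The rule ($Y$ even) now derives $\Gamma\vdash M\geq S\cup T$, and (Sub) gives $\Gamma\vdash M\geq t$. ∎

This completes the proof of Theorem 5.1, and so of Theorem 3.1.

## 6. Conclusions

We have proved soundness and completeness of the type system of Salvati and Walukiewicz from one elementary property of weak games, Lemma 4.2. Weakness is what allows the winner to keep the measure from increasing. Because of this, an argument passed at a position needs to be examined only up to the measure of that position.

The proof also clarifies the role of stratification. The soundness argument uses only one restriction on ranks, namely that in ($Y$ even) the types in $S$ have even rank. One may therefore allow $U\to t$ regardless of ranks, drop the rank conditions of (Abs), and keep only this restriction in ($Y$ even). Theorem 3.1 remains true for the resulting system. Soundness is proved in the same words, with counterexamples defined over the larger set of types, and completeness is inherited because no derivation is lost.

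The finite model of [SW17] has uses beyond typing, notably the reflection and transfer theorems for wMSOL. We have not reconstructed the model or these applications. The sets $W_\alpha$ and $C_\alpha$ serve only in the proof, and need not be computed in order to check or to search for a derivation.
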